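\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diso}{\deg_{\mathrm{iso}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Isotopy degree]{On the isotopy degree of the zero set of random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
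We determine the order of magnitude of the least degree needed to realise the isotopy type of a random real algebraic hypersurface, or complete intersection, drawn from the Kostlan ensemble of degree $d$. Outside an event of stretched exponentially small probability, this degree is comparable to $\sqrt d$, and the isotopy can be taken to be rigid. This removes the logarithm from the bound $O(\sqrt{d\log d})$ of Diatta-Lerario. As a consequence, the square root law holds, as an upper bound, for every isotopy invariant of polynomial growth in the degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Isotopy degree for random polynomials: the upper bound}

Let $1\le r\le n$, and let $\Pc_d$ be the space of $r$-tuples $P=(P_1,\ldots,P_r)$ of real homogeneous polynomials of degree $d$ in $x=(x_0,\ldots,x_n)$. In multi-index notation we write
\begin{equation}\label{eq:Kostlan}
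P_i(x)=\sum_{|j|=d}\binom{d}{j}^{1/2}a_{i,j}\,x^j,\qquad \|P\|^2:=\sum_{i,j}a_{i,j}^2 .
\end{equation}
The \emph{Kostlan ensemble} is obtained by taking the $a_{i,j}$ to be independent standard Gaussians. Both the norm and the ensemble are invariant under orthogonal changes of the variables.

We call $P$ \emph{regular} if $0$ is a regular value of its restriction to the unit sphere, which happens almost surely. The zero set
$$\Zc(P):=\{[x]\in\RP^n:\ P(x)=0\}$$
is then a closed submanifold of codimension $r$. A submanifold defined by equations of degree $d$ may well be isotopic to one defined by equations of much smaller degree, and we ask how small this degree typically is.

\begin{definition}[Isotopy degree, cf.~\cite{LS}]
Let $P\in\Pc_d$ be regular.
\begin{enumerate}
\item The \emph{isotopy degree} $\diso(P)$ is the least $m\ge1$ for which there exist a regular $Q\in\Pc_m$ and a smooth isotopy of $\RP^n$ carrying $\Zc(P)$ to $\Zc(Q)$.
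\item Two regular elements of $\Pc_d$ are \emph{rigidly isotopic} if they are joined by a path of regular elements of $\Pc_d$.
\end{enumerate}
\end{definition}

Rigidly isotopic systems have isotopic zero sets, and $\diso(P)\le d$ always. For Kostlan hypersurfaces, Diatta and Lerario~\cite{DL} proved that for every $a>0$ there is a number $b>0$ such that
\begin{equation}\label{eq:DL}
\prob\left\{\diso(P)>b\sqrt{d\log d}\right\}=O(d^{-a}).
\end{equation}
On the other hand, counting the components of $\Zc(P)$ only shows that a degree of order $\sqrt d$ is necessary. Our principal result closes this gap.

\begin{theorem}\label{thm:upper}
Let $1\le r\le n$ and $0<\gamma<1$. There exist $C=C(n,\gamma)$ and $d_0=d_0(n,\gamma)$ such that the following hold for the Kostlan system $P\in\Pc_d$ of any degree $d\ge d_0$.
\begin{enumerate}[a.]
\item For every $m\ge C\sqrt d$,
\begin{equation}\label{eq:tail}
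\prob\{\diso(P)>m\}\le \exp(-m^{\gamma}).
\end{equation}
\item With probability at least $1-\exp(-d^{\gamma/2})$, there exist an integer $m\le C\sqrt d$ of the same parity as $d$, and a regular $Q\in\Pc_m$, such that $P$ is rigidly isotopic to
$$(x_0^2+\cdots+x_n^2)^{(d-m)/2}\,Q .$$
\end{enumerate}
\end{theorem}

\subsection{Motivation and background}

The first part of Hilbert's sixteenth problem asks which isotopy types occur in a given degree, and its probabilistic form asks which of them are typical. The known answers for the Kostlan ensemble follow a pattern called the \emph{square root law}. For $r=n$ the expected number of real solutions is $d^{n/2}$, the square root of the B\'ezout number~\cite{EK,SS}. For general $r$, Gayet-Welschinger~\cite{GW1,GW2} showed that the expected total Betti number of $\Zc(P)$ is of order $d^{n/2}$, whereas the deterministic bound is of order $d^n$. One is led to believe that, as far as its real zeros are concerned, a Kostlan polynomial of degree $d$ is a polynomial of degree about $\sqrt d$.

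The bound \eqref{eq:DL} made this principle precise up to a logarithm. Its proof truncates the expansion of $P$ in spherical harmonics (see also Gichev~\cite{Gi}), and compares the remainder to the distance from $P$ to the discriminant. The authors of~\cite{DL} remark that $\sqrt{d\log d}$ is the limit of their argument. Breiding-Keneshlou-Lerario~\cite{BKL} extended the result, with the same degree, to systems of equations and to general singular loci. Ancona~\cite{An} treated hypersurfaces of arbitrary real projective manifolds, with a fixed fraction of $d$ in place of $\sqrt{d\log d}$. We refer to~\cite{Le} for a survey.

As far as we are aware, \eqref{eq:DL} was the best known bound for the typical isotopy degree. For larger $m$, truncation bounds the left hand side of \eqref{eq:tail} by $d^{C}\exp(-cm^2/d)$. Theorem~\ref{thm:upper} improves on this throughout the range $C\sqrt d\le m\le d^{1-\epsilon}$, while truncation remains the better tool when $m$ is proportional to $d$.

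\subsection{The lower bound, and the square root law for isotopy invariants}

The degree in Theorem~\ref{thm:upper} is optimal up to the constant. This is to be expected from the lower bounds for the number of components in~\cite{GW2}, and the following quantitative form is a routine application of the methods of Nazarov-Sodin~\cite{NS}.

\begin{theorem}\label{thm:lower}
There exists $c=c(n)>0$ such that, for all sufficiently large $d$,
$$\prob\left\{\diso(P)<c\sqrt d\right\}\le\exp(-cd^{n/2}).$$
\end{theorem}

Since $\diso(P)\le d$, the two theorems show that $\E[\diso(P)^k]$ is comparable to $d^{k/2}$ for every $k>0$. This gives the following statement, which requires no locality or additivity of the invariant.

\begin{corollary}
Let $I\ge0$ be an isotopy invariant of closed submanifolds of $\RP^n$ of codimension $r$. Suppose that $I(\Zc(Q))\le Mm^k$ for all $m\ge 1$ and all regular $Q\in\Pc_m$. Then the Kostlan system of degree $d$ satisfies
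$$\E[I(\Zc(P))]\le C(n,k)\,M\,d^{k/2}.$$
\end{corollary}

\section{Outline of the proofs and discussion}

\subsection{Outline of the proofs}

We work on the sphere $S$ of radius $L=\sqrt d$, where the normalised polynomial $f$ varies on the unit scale. A polynomial of degree $KL$ has frequencies up to $K$ on this scale. If $K$ is fixed, then removing the higher frequencies of $f$ causes an error that is small but does not tend to zero. Meanwhile, a positive proportion of the unit cells contain a point where $f$ is even closer than that to having a singular zero. This is why one does not expect a direct approximation of $f$ to preserve its zero set.

We approximate $f\circ\psi$ instead, where $\psi$ is a diffeomorphism of $S$ depending on $f$. Its inverse magnifies each badly conditioned cell, and compresses the remainder of the sphere by at most a bounded factor. Where the magnification is $\lambda$, the function $f\circ\psi$ varies on the scale $\lambda$, and frequencies up to $K$ reproduce it with an error of about $\exp(-(K\lambda)^\alpha)$, for any given $\alpha<1$. Thus a cell with condition number $\sigma$ only needs to be magnified by about $(\log\sigma)^{1/\alpha}/K$.

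The main task is to perform all of these magnifications at once. We add up radial vector fields of length about $w|x-p|^{1-\alpha}$, one for each cell $p$. They are gradients of convex functions, so that overlapping fields reinforce one another and the distortion stays bounded. This device is due to Kovalev-Maldonado~\cite{KM}, who used it to construct quasiconformal maps with derivative comparable to a Riesz potential.

In our situation the sources have positive density, so each field has to be cut off at some radius, and the cut-off causes compression. Lemma~\ref{lem:radii} chooses the radii so that the total compression is small at \emph{every} point. Its proof is a multi-scale Peierls argument, based on a joint moment bound for the local condition numbers (Lemma~\ref{lem:moments}).

For Theorem~\ref{thm:lower} we produce $cd^{n/2}$ components using barriers and Gaussian isoperimetry, as in~\cite{NS}, and then apply Milnor's bound~\cite{Mi}.

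\subsection{Discussion}

The system $Q$ in Theorem~\ref{thm:upper} depends nonlinearly on $P$, and need not be close to $P$. We make no claim about the truncations used in~\cite{DL}, or about the singular loci of~\cite{BKL}, whose definition need not be invariant under diffeomorphisms. We also do not claim that the probability in \eqref{eq:tail} is optimal. Now that the order of magnitude is known, it is natural to ask whether $\diso(P)/\sqrt d$ converges in probability to a constant. Our argument does not decide this.

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

\subsection{Conventions}

Fix $\alpha\in(1/2,1)$ with $\alpha^3>\gamma$, and define $\theta>1$ by
$$2\theta-1=1/\alpha .$$
Note that $1/\theta\ge\alpha$. The letters $c,C$ stand for positive constants depending only on $n$ and $\alpha$, and $d$ is assumed to be large.

Let $L=\sqrt d$ and $S=\{x\in\R^{n+1}:|x|=L\}$, and let $\nu(x)=Lx/|x|$ be the radial projection. A map defined on $S$ is extended to $\R^{n+1}\setminus\{0\}$ by composing it with $\nu$, and $D^k$ refers to the Euclidean derivatives of this extension. To $P\in\Pc_d$ we attach
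$$f(x)=f_P(x):=P(x)/|x|^d .$$
A map $F:S\to\R^r$ is \emph{symmetric} if $F(-x)=(-1)^dF(x)$. For smooth $F$ we set
$$\delta_F(x):=|F(x)|+\min_{v\in\R^r,\,|v|=1}|v^{T}DF(x)| ,$$
so that $F$ is regular exactly when $\delta_F>0$ on $S$. By the triangle inequality, $G$ is regular whenever
\begin{equation}\label{eq:stable}
|G-F|+\|D(G-F)\|<\delta_F\quad\text{on } S,
\end{equation}
and this condition is convex in $G$. By Thom's isotopy lemma, a smooth path of regular symmetric maps induces an isotopy of $\RP^n$ that carries along their zero sets.

For $p\ne0$ let $\pi_p$ be the orthogonal projection onto $p^\perp$. For $x,p\in S$ put
$$\varrho(x,p):=|\pi_px|=L\sin\angle(x,p).$$
This is a metric on $S/\{\pm1\}$, comparable to the geodesic one. In particular, a $\varrho$-ball of radius $R$ contains at most $C(1+R/s)^n$ points of an $s$-separated set. We fix a maximal $1$-separated set $\Nc\subseteq S$, so that every $x\in S$ has $\varrho(x,p)\le1$ for some $p\in\Nc$.

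We also fix a non-increasing function $\chi$ on $[0,\infty)$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$, with $|\chi^{(k)}|\le C^kk!^\theta$. Such a function exists since $\theta>1$, see~\cite[\S1.3]{Ho}. Derivative bounds of this kind will be recorded by the series
$$[h]_x(t):=\sum_{k\ge1}\frac{\|D^kh(x)\|}{k!^{\theta}}\,t^k\in[0,\infty],\qquad t\ge0 .$$
For instance, Cauchy's estimates give $\|D^k\nu(x)\|\le C^kk!\,L^{1-k}$ for $|x|\ge L/2$, and so
\begin{equation}\label{eq:nu}
[\nu]_x(t)\le Ct\qquad\text{for }|x|\ge L/2,\ t\le cL .
\end{equation}

\subsection{Auxiliary lemmas}

We begin with a form of the classical method of majorants.

\begin{lemma}[Composition and inversion]\label{lem:majorant}
\begin{enumerate}[a.]
\item For smooth maps between Euclidean spaces, $[g\circ h]_x(t)\le[g]_{h(x)}\big([h]_x(t)\big)$.
\item Let $M\ge1$, and let $h$ be a local diffeomorphism with $h(0)=0$, $\|Dh(0)^{-1}\|\le M$, and $\|D^kh(0)\|\le M^kk!^\theta$ for all $k\ge1$. Then $[h^{-1}]_0(t)\le2Mt$ for $t\le 1/(8M^4)$.
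\end{enumerate}
\end{lemma}

\begin{proof}
Fa\`a di Bruno's formula gives
$$\frac{\|D^k(g\circ h)\|}{k!}\le\sum_{j\ge1}\frac{\|D^jg\|}{j!}\sum_{\substack{k_1+\cdots+k_j=k\\ k_i\ge1}}\ \prod_{i=1}^j\frac{\|D^{k_i}h\|}{k_i!}.$$
Since $j!\,k_1!\cdots k_j!\le k!$, part a holds coefficient by coefficient.

For part b write $h=Dh(0)+h_2$, so that $g=h^{-1}$ satisfies $g=Dh(0)^{-1}(\mathrm{id}-h_2\circ g)$. Let $s_k$ be the sum of the first $k$ terms of $[g]_0(t)$. The derivatives of $h_2\circ g$ at $0$ of order at most $k+1$ involve only those of $g$ of order at most $k$. Hence $s_1\le Mt$ and
$$s_{k+1}\le M\Big(t+\sum_{j\ge2}(Ms_k)^j\Big).$$
If $s_k\le2Mt$, then the last sum is at most $8M^4t^2\le t$, and the claim follows by induction.
\end{proof}

For $p\in S$ we define a Hilbert norm on $\Pc_d$ by integrating over a ball in $\C^{n+1}$:
$$\|P\|_p^2:=\int_{|z-p|<5}\frac{|P(z)|^2}{|z|^{2d}}\,dz .$$

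\begin{lemma}[Local norms]\label{lem:norms}
There is a constant $C_1$ such that, for every $P\in\Pc_d$ and $p\in S$,
\begin{equation}\label{eq:norms}
\sup_{\varrho(x,p)\le2}\big(|f(x)|+[f]_x(1)\big)\le C_1\|P\|_p,
\qquad
\sum_{q\in\Nc}\|P\|_q^2\le C_1\|P\|^2 .
\end{equation}
For the Kostlan ensemble, $\E\|P\|_p^2\le C_1$.
\end{lemma}

\begin{proof}
On the ball $|z-p|<5$ the map $f$ has the holomorphic extension $P(z)(\sum z_i^2)^{-d/2}$. There $|\sum z_i^2|\ge|z|^2-2|\operatorname{Im}z|^2\ge(1-C/d)|z|^2$, so that $|f(z)|\le C|P(z)||z|^{-d}$. By the mean value inequality, $|f|\le C\|P\|_p$ on $|z-p|\le4$. Cauchy's estimates then give $\|D^kf(x)\|\le Ck^k\|P\|_p$ for real $x$ with $|x-p|\le3$. Since $\sum k^k/k!^\theta<\infty$ and $f$ is symmetric, the first inequality follows.

The balls centred at the points of $\Nc$ have bounded overlap. They lie in the set $U$ of those $z$ in the shell $\big||z|-L\big|\le5$ for which $|\operatorname{Im}z|\le5$. If both $z$ and $e^{it}z$ belong to $U$, then $|\sin t|\le20/L$. As the integrand is invariant under $z\mapsto e^{it}z$, its integral over $U$ is at most $C/L$ times its integral over the shell. The shell has volume at most $CL^{2n+1}$, and the mean of $|P|^2$ over the unit sphere of $\C^{n+1}$ is $\binom{d+n}{n}^{-1}\|P\|^2$. This proves the second inequality.

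The last assertion follows from $\E|P(z)|^2=r|z|^{2d}$.
\end{proof}

The \emph{local condition number} at $p\in\Nc$ is
$$\sigma(p):=\sup_{\varrho(x,p)\le1}\max\left\{1,\ |f(x)|+[f]_x(1),\ \frac1{\delta_f(x)}\right\}.$$

\begin{lemma}[Joint moments]\label{lem:moments}
There exists $\kappa=\kappa(n,\alpha)>0$ such that, for every $W\subseteq\Nc$,
$$\E\prod_{p\in W}\sigma(p)^\kappa\le C^{|W|}.$$
\end{lemma}

\begin{proof}
We will show that, for all $W\subseteq\Nc$ and all numbers $t_p\ge1$,
\begin{equation}\label{eq:joint}
\prob\{\sigma(p)>t_p\text{ for all }p\in W\}\le\prod_{p\in W}Ct_p^{-2\kappa}.
\end{equation}
The lemma follows on integrating against $\prod\kappa t_p^{\kappa-1}dt_p$ over $(0,\infty)^W$, discarding the conditions with $t_p<1$.

The event $\{\sigma(p)>t_p\}$ is contained in the union of
$$\Delta_p=\left\{C_1\|P\|_p>t_p^{1/(4n)}\right\}
\quad\text{and}\quad
\Delta'_p=\Big\{\min_{\varrho(x,p)\le1}\delta_f(x)<1/t_p\Big\}\setminus\Delta_p .$$
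By Lemma~\ref{lem:norms}, the quadratic form $\sum_{p\in W}\|P\|_p^2$ has eigenvalues in $[0,C_1]$ and trace at most $C_1|W|$. Diagonalising it, we obtain $\E\exp(c\sum_{p\in W}\|P\|_p^2)\le C^{|W|}$, and hence
\begin{equation}\label{eq:large}
\prob\Big(\bigcap_{p\in W}\Delta_p\Big)\le\prod_{p\in W}C\exp\big(-ct_p^{1/(2n)}\big)\le\prod_{p\in W}Ct_p^{-1}.
\end{equation}

To treat $\Delta'_p$, consider the vector $X(x,v)=(f(x),v^TDf(x))$, where $x\in S$ and $v\in\R^r$ is a unit vector. We regard it as an element of $\R^r\times T^*_xS$. The components of $f$ are independent, each with covariance $\cos^d\angle(x,y)$. Differentiating this kernel shows that $X(x,v)$ is a standard Gaussian vector of dimension $n+r$. It also shows that, with $\varrho=\varrho(x,y)$, the covariances between $X(x,v)$ and $X(y,v')$ are bounded by
$$C(1+\varrho^2)(1-\varrho^2/d)^{(d-2)/2}\le C(1+\varrho^2)e^{-\varrho^2/4}.$$

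Suppose first that $W$ is $R_0$-separated, for a large constant $R_0$. By Gershgorin's theorem, whenever $\varrho(x_p,p)\le2$ for all $p\in W$, the joint covariance matrix of the vectors $X(x_p,v_p)$ is at least half the identity. Their joint density is therefore at most $1$. Let $\mu_p$ be the $(n+r-1)$-dimensional measure of
$$\left\{(x,v):\ \varrho(x,p)\le2,\ |v|=1,\ |X(x,v)|\le Ct_p^{1/(4n)-1}\right\}.$$
On $\Delta'_p$ there is a pair $(x,v)$ with $\varrho(x,p)\le1$ and $|X(x,v)|<1/t_p$. Moreover, by \eqref{eq:norms}, the first two derivatives of $f$ are at most $Ct_p^{1/(4n)}$ where $\varrho(\cdot,p)\le2$. The above set thus contains a ball of radius $1/t_p$ about $(x,v)$, so that $\mu_p\ge ct_p^{-(n+r-1)}$. On the other hand, the density bound and Fubini's theorem give
$$\E\prod_{p\in W}\mu_p\le\prod_{p\in W}C\big(t_p^{1/(4n)-1}\big)^{n+r}.$$
As $n+r\le2n$, Markov's inequality yields $\prob(\bigcap_{p\in W}\Delta'_p)\le\prod_{p\in W}Ct_p^{-1/2}$.

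An arbitrary $W\subseteq\Nc$ splits into a bounded number of $R_0$-separated sets. Taking the geometric mean of the resulting bounds, we get
\begin{equation}\label{eq:small}
\prob\Big(\bigcap_{p\in W}\Delta'_p\Big)\le\prod_{p\in W}Ct_p^{-c}.
\end{equation}
Finally, sum over the $2^{|W|}$ ways of assigning $\Delta_p$ or $\Delta'_p$ to each $p\in W$. Applying the Cauchy-Schwarz inequality, \eqref{eq:large} and \eqref{eq:small} to each term gives \eqref{eq:joint}.
\end{proof}

The next lemma is deterministic. It is a localised, spherical version of the construction in~\cite{KM}, with control of all derivatives.

\begin{lemma}[Magnification]\label{lem:magnify}
There exist constants $\eta>0$ and $C_0\ge1$ with the following property. Suppose that weights $w_p\ge0$ and radii $2\le R_p\le L/2$, $p\in\Nc$, satisfy
\begin{equation}\label{eq:sparse}
\sum_{p:\ \varrho(x,p)\le R_p}w_pR_p^{-\alpha}\le\eta\qquad\text{for all }x\in S.
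\end{equation}
Then there is a smooth family of odd diffeomorphisms $\psi_\tau$ of $S$, $0\le\tau\le1$, with $\psi_0=\mathrm{id}$, and there are functions $\lambda_\tau:S\to[1,L]$, such that for all $y,y'\in S$:
\begin{enumerate}[(i)]
\item $|\lambda_\tau(y)-\lambda_\tau(y')|\le C_0|y-y'|$;
\item $[\psi_\tau]_y(\lambda_\tau(y)/C_0)\le1$;
\item $|D\psi_\tau(y)e|\ge 1/(C_0\lambda_\tau(y))$ for every unit vector $e\in T_yS$;
\item $\lambda_1(y)\ge w_p/2$ whenever $\varrho(\psi_1(y),p)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g_p(t)=(1+t^2)^{-\alpha/2}\chi(t/R_p)$. For $x\in\R^{n+1}$ write $\xi_p=\pi_px$, and define
$$\Theta(x)=x+\tau\sum_pw_p\,g_p(|\xi_p|)\,\xi_p,\qquad
\Lambda(x)=1+\tau\sum_pw_p\,g_p(|\xi_p|).$$
The map $\Theta$ is smooth and odd. All the estimates below are made at points $x\in S$, where $|\xi_p|=\varrho(x,p)$, and their constants do not depend on $\tau$ or on $\eta\le1$. From \eqref{eq:sparse} we have
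\begin{equation}\label{eq:move}
1\le\Lambda\le1+\eta L^\alpha\le L,\qquad
|\Theta(x)-x|\le\sum_{p:\ |\xi_p|\le R_p}w_pR_p^{1-\alpha}\le\eta L/2 .
\end{equation}

We first bound the derivatives from above. The map $\xi\mapsto(1+|\xi|^2)^{-\alpha/2}\xi$ extends holomorphically to the complex ball of radius $c(1+|\xi|)$ about $\xi$. Hence its $k$-th derivative is at most $C^kk!\,(1+|\xi|)^{1-\alpha-k}$. The $k$-th derivative of $\chi(|\xi|/R_p)$ is at most $C^kk!^\theta R_p^{-k}$, and $1+|\xi|\le2R_p$ on its support. By the Leibniz rule, for $k\ge1$ the $k$-th derivative of $g_p(|\xi|)\xi$ is at most $C^kk!^\theta$ times
$$(1+|\xi|)^{-\alpha}\one_{|\xi|\le R_p}\le g_p(|\xi|)+2R_p^{-\alpha}\one_{|\xi|\le R_p}.$$
The gradient of $g_p(|\xi|)$ is at most $C$ times the same quantity. Summing over $p$ and using \eqref{eq:sparse}, we obtain
\begin{equation}\label{eq:Theta}
\|D^k\Theta\|\le C^kk!^\theta\Lambda\quad(k\ge1),\qquad|\nabla\Lambda|\le C\Lambda .
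\end{equation}

For the bound from below, let $e\in T_xS$ be a unit vector. Since $g_p'\le0$ and $|\langle\xi_p,e\rangle|\le|\xi_p||\pi_pe|$, we have
$$\langle D\Theta\,e,e\rangle\ge1+\tau\sum_pw_p|\pi_pe|^2\big(g_p(|\xi_p|)+|\xi_p|\,g_p'(|\xi_p|)\big).$$
Here $g_p(t)+tg_p'(t)\ge(1-\alpha)g_p(t)-CR_p^{-\alpha}\one_{t\le R_p}$. In the terms that do not vanish, $|\pi_pe|^2\ge1-|\xi_p|^2/L^2\ge3/4$. Therefore, for small $\eta$,
$$\langle D\Theta\,e,e\rangle\ge1-C\eta+\tfrac34(1-\alpha)(\Lambda-1)\ge c\Lambda .$$
Let $\phi=\nu\circ\Theta:S\to S$. We have $D\nu(z)=L|z|^{-1}\pi_z$, and $|\pi_{\Theta(x)}e-e|\le\eta$ by \eqref{eq:move}. So we may fix $\eta$ small enough that
\begin{equation}\label{eq:phi}
c\Lambda\le\langle D\phi\,e,e\rangle\le|D\phi\,e|\le C\Lambda .
\end{equation}
Thus $\phi$ is a local diffeomorphism, hence a covering of $S$. It is homotopic to the identity through the parameter $\tau$, so it is a diffeomorphism. We set
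$$\psi_\tau=\phi^{-1},\qquad\lambda_\tau=\Lambda\circ\psi_\tau .$$
Properties (i) and (iii) follow from \eqref{eq:Theta} and \eqref{eq:phi}. Property (iv) holds because $g_p\ge1/2$ on $[0,1]$.

It remains to prove (ii). Fix $y=\phi(x)$, put $\lambda=\Lambda(x)$, and define $h:T_xS\to T_yS$ by
$$h(u)=\lambda^{-1}\,\pi_y\,\nu\big(\Theta(\nu(x+u))\big).$$
Since $\lambda\le L$, Lemma~\ref{lem:majorant}a together with \eqref{eq:nu} and \eqref{eq:Theta} gives $[h]_0(t)\le Ct$ for $t\le c$. In particular $\|D^kh(0)\|\le C^kk!^\theta$. Also $h(0)=0$, and $\|Dh(0)^{-1}\|\le C$ by \eqref{eq:phi}. Lemma~\ref{lem:majorant}b now gives $[h^{-1}]_0(t)\le Ct$ for $t\le c$. For $y'$ near $y$,
$$\psi_\tau(y')=\nu\Big(x+h^{-1}\big(\lambda^{-1}\pi_y\nu(y')\big)\Big).$$
Hence $[\psi_\tau]_y(t)\le Ct/\lambda$ for $t\le c\lambda$, which implies (ii) when $C_0$ is large.
\end{proof}

From now on $\eta$ and $C_0$ are fixed as in Lemma~\ref{lem:magnify}.

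\begin{lemma}[Choice of the radii]\label{lem:radii}
There is a constant $A_0\ge1$ such that the following holds for $A\ge A_0$. Let
$$w_p=A^{-1}(\log\sigma(p))^{1/\alpha},\qquad p\in\Nc .$$
Outside an event of probability at most $C\exp(-cA^\alpha L^{\alpha^3})$, we have $\max_p w_p\le L^{\alpha^2}$, and there exist radii $2\le R_p\le L/2$ satisfying \eqref{eq:sparse}.
\end{lemma}

\begin{proof}
Let $J$ be the largest integer with $2^{J+1}\le L/2$. Put $\Nc_0=\Nc$, and for $1\le j\le J$ let $\Nc_j$ be a maximal $2^j$-separated subset of $\Nc_{j-1}$. We form a deterministic forest whose vertices of height $j$ are the points of $\Nc_j$, by giving each point of $\Nc_{j-1}$ a parent in $\Nc_j$ at distance at most $2^j$. It has at most $C$ roots, and every vertex has at most $C$ children. Its leaves are the points of $\Nc$, and the leaves below a vertex of height $j$ lie within distance $2^{j+1}$ of that vertex.

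Let $0<\epsilon\le1$ be a constant, and proceed through the heights $j=0,1,\ldots,J$. At each vertex of height $j$, consider the leaves below it that have not yet received a radius. If their total weight is at most $\epsilon2^{\alpha^2j}$, give all of them the radius $2^{j+1}$. Otherwise give a radius to none of them.

Suppose that every leaf receives a radius. Then all weights are at most $2^{\alpha^2J}\le L^{\alpha^2}$. Given $x\in S$, the leaves with $\varrho(x,p)\le R_p=2^{j+1}$ lie below at most $C$ vertices of height $j$. The left hand side of \eqref{eq:sparse} is therefore at most
$$C\epsilon\sum_{j\ge0}2^{(\alpha^2-\alpha)j},$$
and we fix $\epsilon$ so that this does not exceed $\eta$.

Suppose instead that some leaf receives no radius. Let $W$ be the set of all such leaves below one root, chosen so that $W\ne\emptyset$. Let $\Tc$ be the tree formed by $W$ and all its ancestors. No radius was assigned at any vertex of $\Tc$. Consequently, all the leaves considered at a vertex of $\Tc$ remain without a radius to the end, and so belong to $W$. It follows that the leaves of $W$ below any vertex of $\Tc$ of height $j$ have total weight greater than $\epsilon2^{\alpha^2j}$.

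Put $Y=\sum_{p\in W}w_p^\alpha$. Since $t\mapsto t^\alpha$ is subadditive, $\Tc$ has at most $\epsilon^{-\alpha}2^{-\alpha^3j}\,Y$ vertices of height $j$. Summing over $j$ gives $|\Tc|\le CY$, while $j=J$ gives $Y\ge cL^{\alpha^3}$. Hence
\begin{equation}\label{eq:Peierls}
\sum_{p\in W}\log\sigma(p)=A^\alpha Y\ge cA^\alpha\big(|\Tc|+L^{\alpha^3}\big).
\end{equation}
For a fixed tree with $k$ vertices, Lemma~\ref{lem:moments} and Markov's inequality bound the probability of \eqref{eq:Peierls} by $C^k\exp(-cA^\alpha(k+L^{\alpha^3}))$. The forest has bounded degrees, so it has at most $C^k$ subtrees with $k$ vertices containing a root. If $A_0$ is large, the sum over $k\ge1$ is at most $C\exp(-cA^\alpha L^{\alpha^3})$.
\end{proof}

The maps that we can approximate are those that vary slowly wherever they are large or nearly singular.

\begin{definition}\label{def:tame}
Let $A\ge1$. A smooth symmetric map $F:S\to\R^r$ is \emph{$A$-tame} if there is a $C_0$-Lipschitz function $\lambda:S\to[1,L]$ such that, for all $y\in S$,
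$$|F(y)|+[F]_y\big(\lambda(y)/C_0\big)\le e^{(A\lambda(y))^\alpha},\qquad
\delta_F(y)\ge e^{-(A\lambda(y))^\alpha}.$$
\end{definition}

\begin{lemma}[Approximation]\label{lem:approx}
There is a constant $C_2$ such that the following holds. Let $A\ge1$, and let $m\ge C_2AL$ be an integer of the same parity as $d$. Then there is a linear operator $\Ac$ from continuous symmetric maps $S\to\R^r$ to $\Pc_m$, continuous in the uniform norm, such that $G=(\Ac F)|_S$ satisfies \eqref{eq:stable} for every $A$-tame $F$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the function on $\R^{n+1}$ with Fourier transform $\chi(|\zeta|)$. It is real and even, its integral is $1$, and its higher moments vanish. Repeated integration by parts gives
$$|\Phi(z)|+|\nabla\Phi(z)|\le C\exp(-c|z|^{1/\theta}).$$
Let $K=K_0A$, where $K_0$ is a large constant. Put $\Phi_K(z)=K^{n+1}\Phi(Kz)$ and $H=F*\Phi_K$. Recall that $F$ and $\lambda$ are extended by composing with $\nu$.

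We first compare $H$ with an $A$-tame $F$ at a point $y\in S$. Write
$$\lambda=\lambda(y),\qquad \ell=\lambda/(4C_0)\le L/4,\qquad B=\exp\big(2(A\lambda)^\alpha\big).$$
Since $|\nu(y-z)-y|\le2|z|$, we have $|\lambda(y-z)-\lambda|\le2C_0|z|$. For $|z|\le\ell$ this gives $\lambda/2\le\lambda(y-z)\le3\lambda/2$. As $|y-z|\ge3L/4$ and $F$ is homogeneous of degree zero, it follows that
$$\|D^kF(y-z)\|\le B\,k!^\theta\ell^{-k}\qquad(|z|\le\ell).$$
For $|z|>\ell$ we have instead $|F(y-z)|\le\exp((6C_0A|z|)^\alpha)$.

Let $T$ be the Taylor polynomial of $F$ at $y$ of degree $k-1\ge1$. For $|z|>\ell$,
$$|T(y-z)|\le B\sum_{i<k}i!^{\theta-1}\Big(\frac{|z|}{4\ell}\Big)^i\le2B\,k!^{\theta-1}\Big(\frac{|z|}{\ell}\Big)^k .$$
Using Taylor's theorem for $|z|\le\ell$, we conclude that for all $z\ne y$,
\begin{equation}\label{eq:remainder}
|(F-T)(y-z)|\le2B\,k!^{\theta-1}(|z|/\ell)^k+e^{(6C_0A|z|)^\alpha}\,\one_{|z|>\ell}.
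\end{equation}
Since $T*\Phi_K=T$, and $T$ agrees with $F$ to first order at $y$,
$$|(H-F)(y)|+\|D(H-F)(y)\|\le CK^{n+2}\int|(F-T)(y-z)|\,e^{-c(K|z|)^{1/\theta}}dz .$$

We have $\int|z|^k\exp(-c|z|^{1/\theta})dz\le C^kk^{\theta k}$ and $2\theta-1=1/\alpha$. So the first term of \eqref{eq:remainder} contributes at most
$$CKB\big(Ck^{1/\alpha}/(K\lambda)\big)^k .$$
Choose $k=\lfloor c(K\lambda)^\alpha\rfloor$ with $c$ small; then $k\ge2$ if $K_0$ is large, and this contribution is at most $CKB\exp(-c(K\lambda)^\alpha)$.

For the second term, note that $K|z|\ge1$ when $|z|>\ell$ and $K_0\ge4C_0$. As $1/\theta\ge\alpha$, the exponent $(6C_0A|z|)^\alpha$ is then at most half of $c(K|z|)^{1/\theta}$, provided $K_0$ is large. This term thus contributes at most $CK\exp(-c(K\lambda)^\alpha)$. Absorbing the factor $K\le K\lambda$ into the exponential, we obtain for large $K_0$
\begin{equation}\label{eq:filter}
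|(H-F)(y)|+\|D(H-F)(y)\|\le Ce^{(2-cK_0^\alpha)(A\lambda)^\alpha}\le\tfrac13\delta_F(y).
\end{equation}

Next we replace $H$ by its Taylor polynomial $H_m$ of degree $m$ at the origin, where $m\ge8KL$; that is, we take $C_2=8K_0$. The Fourier transform of $H$ is supported in the ball of radius $K$, and $\sup|H|\le C\sup|F|\le Ce^{AL}$. Bernstein's inequality gives $\|D^iH\|\le K^i\sup|H|$ for all $i$. Since $(KL)^m/m!\le(e/8)^m\le e^{-m}$, at the points of $S$ we have
\begin{equation}\label{eq:truncate}
|H_m-H|+\|D(H_m-H)\|\le CKe^{AL-8KL}\le\tfrac13e^{-AL}\le\tfrac13\delta_F ,
\end{equation}
again for large $K_0$.

Finally, $H(-y)=(-1)^dH(y)$, so every homogeneous term of $H_m$ has degree of the same parity as $m$. Multiplying these terms by suitable powers of $|y|^2/L^2$, we get an element $\Ac F\in\Pc_m$ that agrees with $H_m$ on $S$. It depends linearly and continuously on $F$, and \eqref{eq:stable} follows from \eqref{eq:filter} and \eqref{eq:truncate}.
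\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

\begin{proof}
Let $A\ge A_0$, and assume that $P$ lies outside the exceptional event of Lemma~\ref{lem:radii}. Apply Lemma~\ref{lem:magnify} to the resulting weights and radii, and set
$$F_\tau=f\circ\psi_\tau .$$
This is a smooth path of regular symmetric maps starting at $f$. Given $y\in S$, choose $p\in\Nc$ with $\varrho(\psi_\tau(y),p)\le1$. By Lemma~\ref{lem:majorant}a and properties (ii) and (iii),
\begin{equation}\label{eq:Ftau}
|F_\tau(y)|+[F_\tau]_y\big(\lambda_\tau(y)/C_0\big)\le\sigma(p),\qquad
\delta_{F_\tau}(y)\ge\frac1{C_0\lambda_\tau(y)\sigma(p)} .
\end{equation}
For $\tau=1$, property (iv) gives
$$\log\sigma(p)=(Aw_p)^\alpha\le(2A\lambda_1(y))^\alpha .$$
Since $\log(C_0\lambda)\le C\lambda^\alpha$ for $\lambda\ge1$, it follows that $F_1$ is $C_3A$-tame, for a constant $C_3\ge1$.

To prove part a, let $m\ge2C_2C_3A_0L$ and take $A=m/(2C_2C_3L)$. Choose an integer $m'\in[m/2,m]$ of the same parity as $d$. Lemma~\ref{lem:approx} provides $Q\in\Pc_{m'}$ such that $Q|_S$ satisfies \eqref{eq:stable} with $F=F_1$. The path $F_\tau$, followed by the segment from $F_1$ to $Q|_S$, consists of regular symmetric maps. Hence $\diso(P)\le m$. As $A\ge1$, the exceptional event has probability at most
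$$C\exp(-cA^\alpha L^{\alpha^3})\le C\exp\big(-c(AL)^{\alpha^3}\big)\le C\exp(-cm^{\alpha^3}).$$
This is at most $\exp(-m^\gamma)$ for large $d$, because $\alpha^3>\gamma$.

To prove part b, run the same argument with $A=A_0$. Then $m'\le C\sqrt d$, and the exceptional event has probability at most $\exp(-d^{\gamma/2})$ for large $d$. We have to replace the path $F_\tau$ by a path in $\Pc_d$.

By Lemma~\ref{lem:radii}, $\log\sigma(p)\le(A_0L^{\alpha^2})^\alpha$ for all $p$. Since $1\le\lambda_\tau\le L$, the bounds \eqref{eq:Ftau} show that every $F_\tau$ is $A'$-tame with $A'=CL^{\alpha^2}$, using the constant function $\lambda=1$ in Definition~\ref{def:tame}. For large $d$ we have $C_2A'L\le L^2=d$. Lemma~\ref{lem:approx} therefore gives a single operator $\Ac'$, with values in $\Pc_d$, that approximates all the $F_\tau$ in the sense of \eqref{eq:stable}. Now concatenate three paths in $\Pc_d$:
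\begin{enumerate}
\item the segment from $L^{-d}P$ to $\Ac'F_0$;
\item the continuous path $\tau\mapsto\Ac'F_\tau$;
\item the segment from $\Ac'F_1$ to $(|x|/L)^{d-m'}Q$.
\end{enumerate}
Restricted to $S$, every point of these paths satisfies \eqref{eq:stable}, with $F=F_0$, $F=F_\tau$ and $F=F_1$ respectively. For the two segments this follows from the convexity of \eqref{eq:stable}. All three paths thus consist of regular systems. Multiplication by a positive constant is a rigid isotopy as well, which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

We keep the notation of \S\ref{sec:upper}, with $\alpha=3/4$, so that the constants depend on $n$ only. The argument follows the barrier and concentration method of~\cite{NS}; for barriers in higher codimension, compare~\cite{GW2}.

For $p\in S$ choose orthonormal coordinates in which $p=(L,0,\ldots,0)$, and let
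$$U_p=\{x\in S:\ x_0>0,\ \varrho(x,p)\le2\}.$$

\begin{lemma}[Barrier]\label{lem:barrier}
There exist constants $M,c_1>0$, and systems $B_p\in\Pc_d$ for $p\in S$, such that
$$\prob\{\|P-B_p\|_p\le M\}\ge c_1,$$
and such that the zero set of $f_P$ has a component in the interior of $U_p$ whenever $\|P-B_p\|_p\le M+1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:norms} we can fix $M$ with $\prob\{\|P\|_p\le M\}\ge1/2$. Let
$$b_p(x)=x_0^{d-2}\big(d(x_1^2+\cdots+x_n^2)-x_0^2,\ Lx_0x_1,\ \ldots,\ Lx_0x_{r-1}\big).$$
From \eqref{eq:Kostlan} we have $\|b_p\|\le C$. Use $\xi=(x_1,\ldots,x_n)$, $|\xi|\le2$, as coordinates on $U_p$. As $d\to\infty$, the map $f_{b_p}$ converges in $C^1$ to
$$e^{-|\xi|^2/2}\big(|\xi|^2-1,\ \xi_1,\ \ldots,\ \xi_{r-1}\big).$$
The limit vanishes transversally, on a unit sphere of dimension $n-r$. So for large $d$ the map $f_{b_p}$ has a zero in $U_p$, and there is a constant $c_2>0$ with $\delta_{f_{b_p}}\ge c_2$ on $U_p$ and $|f_{b_p}|\ge c_2$ on $\partial U_p$.

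Put $B_p=2c_2^{-1}C_1(M+1)\,b_p$. If $\|P-B_p\|_p\le M+1$, then by \eqref{eq:norms} every map on the segment from $f_{B_p}$ to $f_P$ is regular on $U_p$ and has no zeros on $\partial U_p$. By the isotopy lemma, the zeros of $f_P$ in $U_p$ form a non-empty closed manifold in its interior.

Finally, the set $E=\{\|P\|_p\le M\}$ is symmetric about the origin, so that
$$\prob(E+B_p)=e^{-\|B_p\|^2/2}\,\E\big[\one_E\cosh\langle P,B_p\rangle\big]\ge\tfrac12e^{-\|B_p\|^2/2}\ge c_1 . \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\Nc'$ be a maximal $5$-separated subset of $\Nc$. It has $k\ge cL^n$ points, and the caps $U_p$, $p\in\Nc'$, have disjoint images in $\RP^n$. Let $\Omega\subseteq\Pc_d$ be the closed set of those $P$ that satisfy $\|P-B_p\|_p\le M$ for at least $c_1k/2$ points $p\in\Nc'$. By Lemma~\ref{lem:barrier} the expected number of such points is at least $c_1k$, and so $\prob(\Omega)\ge c_1/2$.

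Let $\epsilon^2=c_1/(4C_1)$. By the Gaussian isoperimetric inequality, with probability at least $1-e^{-ck}$ there exists $P'\in\Omega$ with $\|P-P'\|\le\epsilon\sqrt k$. In that case, the second inequality of \eqref{eq:norms} shows that $\|P-P'\|_p>1$ for at most $c_1k/4$ points $p\in\Nc'$. By Lemma~\ref{lem:barrier}, $\Zc(P)$ then has at least $c_1k/4\ge cd^{n/2}$ components.

By Milnor's theorem~\cite{Mi}, a subset of $\R^i$ defined by polynomial equations of degree at most $m$ has at most $m(2m-1)^{i-1}$ components. Writing $\RP^n$ as a union of $n+1$ affine spaces, we see that $\Zc(Q)$ has at most $(n+1)(2m)^n$ components for every $Q\in\Pc_m$. Hence $\diso(P)\ge c\sqrt d$ on the above event.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} M. Ancona, Exponential rarefaction of maximal real algebraic hypersurfaces, \emph{J. Eur. Math. Soc.} 26 (2024), 1423--1444.

\bibitem{BKL} P. Breiding, H. Keneshlou and A. Lerario, Quantitative singularity theory for random polynomials, \emph{Int. Math. Res. Not.} (2022); arXiv:1909.11052.

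\bibitem{DL} D. N. Diatta and A. Lerario, Low-degree approximation of random polynomials, \emph{Found. Comput. Math.} 22 (2022), 77--97.

\bibitem{EK} A. Edelman and E. Kostlan, How many zeros of a random polynomial are real?, \emph{Bull. Amer. Math. Soc.} 32 (1995), 1--37.

\bibitem{GW1} D. Gayet and J.-Y. Welschinger, Betti numbers of random real hypersurfaces and determinants of random symmetric matrices, \emph{J. Eur. Math. Soc.} 18 (2016), 733--772.

\bibitem{GW2} D. Gayet and J.-Y. Welschinger, Expected topology of random real algebraic submanifolds, \emph{J. Inst. Math. Jussieu} 14 (2015), 673--702.

\bibitem{Gi} V. Gichev, Decomposition of the Kostlan--Shub--Smale model for random polynomials, arXiv:1509.01449.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{KM} L. V. Kovalev and D. Maldonado, Mappings with convex potentials and the quasiconformal Jacobian problem, \emph{Illinois J. Math.} 49 (2005), 1039--1060.

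\bibitem{Le} A. Lerario, What is\ldots\ random algebraic geometry?, arXiv:2411.04705.

\bibitem{LS} A. Lerario and M. Stecconi, What is the degree of a smooth hypersurface?, arXiv:2010.14553.

\bibitem{Mi} J. Milnor, On the Betti numbers of real varieties, \emph{Proc. Amer. Math. Soc.} 15 (1964), 275--280.

\bibitem{NS} F. Nazarov and M. Sodin, On the number of nodal domains of random spherical harmonics, \emph{Amer. J. Math.} 131 (2009), 1337--1357.

\bibitem{SS} M. Shub and S. Smale, Complexity of B\'ezout's theorem II: volumes and probabilities, in \emph{Computational Algebraic Geometry}, Progr. Math. 109, Birkh\"auser, 1993, 267--285.

\end{thebibliography}

\end{document}
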